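\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cut}{\backslash\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:exist}}
\newtheorem*{thmB}{Theorem \ref{thm:bound}}
\newtheorem*{thmC}{Theorem \ref{thm:sharp}}

\begin{document}

\title{Hyperbolic Compositions of Virtual Knots and Sharp Volume Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Simons showed that two non-classical tg-hyperbolic virtual knots have a tg-hyperbolic composition, and conjectured that the volumes of such compositions are unbounded. We prove this with no hypothesis on the factors: any two virtual knots or links have tg-hyperbolic compositions of arbitrarily large volume. We then bound the volume of a composition from below using only the volumes of its factors. Compared with their sum, a nonsingular composition loses at most $10v_3$ and a singular composition at most $4v_8$. Both constants are optimal, even for knots.
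\end{abstract}

\maketitle

\section{Introduction}

A composite knot in the 3-sphere is never hyperbolic. For virtual knots the situation is different. A virtual knot can be realized in a thickened closed orientable surface $S\times I$, and the realization of least genus $g(K)$ is unique \cite{Kup}. The knot is \emph{tg-hyperbolic} if its complement there has a finite volume hyperbolic metric in which the tori are cusps and the other boundary components are totally geodesic. The volume $\vol(K)$ is then an invariant \cite{AEG}.

To compose two virtual knots, one removes from each thickened surface a \emph{cork}, a vertical solid cylinder that meets the knot in an unknotted arc, and glues what remains. This is \emph{nonsingular} composition. If both corks are \emph{singular}, meaning roughly that each lies along an essential vertical annulus that the knot punctures once, one can instead cut and paste along these annuli. This is \emph{singular} composition. Both operations go back to Kauffman and Manturov \cite{KM}, and the result depends on the corks.

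Adams and Simons \cite{AS} proved that if two non-classical virtual links are tg-hyperbolic, then some composition of them is tg-hyperbolic. When both factors are also alternating, they found compositions of unbounded volume, and they conjectured that being alternating is unnecessary \cite[Conjecture 5.2]{AS}. Our first theorem proves their conjecture and removes the hyperbolicity assumption as well.

\begin{thmA}
Let $K_1,K_2$ be any virtual knots or links, realized in $S_1\times I$ and $S_2\times I$, where $S_1$ and $S_2$ have positive genus. There are corks $C_1^1,C_1^2,\dots$ and $C_2$ such that the compositions $W_i=(S_1\times I,K_1,C_1^i)\#_{ns}(S_2\times I,K_2,C_2)$ are tg-hyperbolic of genus $g(S_1)+g(S_2)$, and $\vol(W_i)\to\infty$.
\end{thmA}

The factors may be satellites, split, classical or trivial. By stabilizing, we obtain every genus that is at least $\max\{g(K_1),1\}+\max\{g(K_2),1\}$. Since $g(K_1\#K_2)\ge g(K_1)+g(K_2)-1$ by \cite{KM}, for non-classical knots at most one possible genus is left out. The proof applies a theorem of Myers \cite{Myers} in the spirit of Kawauchi's almost identical imitations \cite{Kaw}. Other ways to make links in thickened surfaces hyperbolic appear in \cite{Chr}, up to concordance, and in \cite{AC}, by removing vertical arcs.

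Thus the volumes of the factors give no upper bound on the volume of a composition. Our main result is that they give a lower bound. The lower bounds in \cite{AS} use the volumes of auxiliary manifolds, the cork doubles, which must be recomputed for each cork. One would like to know instead whether
\begin{equation}\label{eq:super}
\vol(K_1\#K_2)\ge \vol(K_1)+\vol(K_2).
\end{equation}
This holds in all the worked examples of \cite{AS}, and it is an equality for singular compositions of genus one knots \cite[Corollary 4.3]{AS}. We show that \eqref{eq:super} is false in general, and we determine exactly how far it can fail. Let $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. As in \cite{AS}, a tg-hyperbolic triple with a nonsingular cork is \emph{hyperbolically composable} if it has a tg-hyperbolic composition with some triple whose cork is nonsingular.

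\begin{thmB}
Let $(S_1\times I,K_1,C_1)$ and $(S_2\times I,K_2,C_2)$ be non-classical tg-hyperbolic triples, each of which is hyperbolically composable or has a singular cork. If at least one cork is nonsingular, then
\[
\vol(K_1\#_{ns}K_2)\ge \vol(K_1)+\vol(K_2)-10v_3 .
\]
If both corks are singular, then
\[
\vol(K_1\#_{s}K_2)\ge \vol(K_1)+\vol(K_2)-4v_8 .
\]
\end{thmB}

\begin{thmC}
Neither constant in Theorem \ref{thm:bound} can be decreased, even when $K_1$ is a knot and $K_2$ is its mirror image.
\end{thmC}

The hypotheses of Theorem \ref{thm:bound} cover all cases of the volume bounds in \cite{AS}. They also allow the singular composition of a genus one link with a link of higher genus, which was excluded there. The genus of the examples in Theorem \ref{thm:sharp} grows as the constants are approached, and we do not determine the best constants for a fixed genus.

To prove Theorem \ref{thm:bound}, we give the complement of a cork its metric with totally geodesic boundary, and then put the cork back as a convex hyperbolic piece whose boundary has exactly the required metric. Two truncated tetrahedra always suffice. The result is a cone-manifold with angles at most $2\pi$, whose volume can be compared with $\vol(K)$ by Perelman's theorem. This kind of comparison comes from \cite{AST} and \cite{Storm}. Convex polyhedral cusps with a prescribed boundary metric are constructed, in a different setting, in \cite{FI}.

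Section \ref{sec:def} fixes notation and states the results we quote. Sections \ref{sec:hyp}, \ref{sec:vol} and \ref{sec:ex} prove the three theorems.

\section{Defining Corks and Doubles}\label{sec:def}

All 3-manifolds are orientable, all links are nonempty, and $S$ is a closed connected orientable surface of positive genus. A \emph{triple} $(S\times I,K,C)$ consists of a link $K\subset S\times I$ and a cork $C=D\times I$, where $D\subset S$ is a disk and $C\cap K$ is an unknotted arc. Write
\[
M=(S\times I)\setminus K,\qquad N=M\cut C,\qquad X=(\partial D\times I)\setminus K .
\]
The triple is tg-hyperbolic if $M$ is. The surface $X$ is an annulus with two punctures $p,q$. We call its top and bottom boundary circles $\alpha_+$ and $\alpha_-$. The nonsingular composition of two triples has complement $N_1\cup_X N_2$. The \emph{cork double} $D_{ns}$ is the double of $N$ along $X$, which is the composition of the triple with its mirror image.

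The cork is \emph{singular} if $N$ contains a disk $E$, not isotopic into $X$, whose boundary consists of an arc in the top, an arc in the bottom, and two arcs in $X$ that together separate $p$ from $q$. Then $E$ extends across $C$ to a once-punctured vertical annulus $A\subset M$. Singular composition glues $M_1\cut A_1$ to $M_2\cut A_2$, and $D_s$ is the double of $M\cut A$ along the two copies of $A$. When the doubles are tg-hyperbolic, we put
\[
\vol_{ns}(K,C)=\tfrac12\vol(D_{ns}),\qquad \vol_s(K,C)=\tfrac12\vol(D_s).
\]

A hat denotes doubling along the top and bottom, so $\wh M$ is a link complement in $S\times S^1$. The simplicial volume $\|Y\|$ satisfies $v_3\|Y\|=\vol(Y)$ for hyperbolic $Y$, is additive along incompressible tori, and does not increase under Dehn filling \cite{Th}. In particular, $v_3\|\wh M\|=2\vol(M)$ for a tg-hyperbolic $M$ of any genus. By Mostow--Prasad rigidity, if a double is hyperbolic, then the doubling surface can be taken to be totally geodesic.

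Myers calls a compact tg-hyperbolic manifold with nonempty boundary and no boundary spheres \emph{excellent}.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 2.1]{Myers}}]\label{thm:myers}
\leavevmode
\begin{enumerate}
\item[(a)] In a compact connected 3-manifold with no boundary spheres, any nonempty finite set of disjoint properly embedded arcs is homotopic, fixing endpoints, to one with excellent exterior.
\item[(b)] Suppose $Y$ is obtained from excellent manifolds by gluing subsurfaces of their boundaries in pairs. If these subsurfaces have negative Euler characteristic, and no component of the rest of the boundary is a disk, then $Y$ is excellent, provided it has boundary.
\end{enumerate}
\end{theorem}

In (b), Myers asks that the subsurfaces and their complements be incompressible. This follows from our hypothesis, because excellent manifolds have incompressible boundary.

\begin{theorem}[{\cite[Section 3 and Theorem 9.1]{AST}}]\label{thm:ast}
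\leavevmode
\begin{enumerate}
\item[(a)] (Perelman) A closed Riemannian 3-manifold $Y$ of scalar curvature at least $-6$ has volume at least $v_3\|Y\|$.
\item[(b)] If $\Sigma$ is an incompressible surface in a finite volume hyperbolic 3-manifold $Y$, then $\vol(Y)\ge\frac12v_3\|D(Y\cut\Sigma)\|$, where $D$ denotes the double along the copies of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.5, 3.6, 3.9 and Section 4]{AS}}]\label{thm:as}
Consider non-classical tg-hyperbolic triples.
\begin{enumerate}
\item[(a)] If a triple is hyperbolically composable, then $D_{ns}$ is tg-hyperbolic.
\item[(b)] If its cork is singular, then $D_s$ is tg-hyperbolic, and in genus one $\vol_s(K,C)=\vol(K)$. Also, $G=N\cut E$ has a finite volume hyperbolic metric in which the two copies of $E$ are cusps, and the top, the bottom and the two pieces of $X$ are totally geodesic and meet at right angles. In this case we define $\vol_{ns}(K,C)=\vol(G)$.
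\item[(c)] Two triples as in Theorem \ref{thm:bound} have a tg-hyperbolic composition. If at least one cork is nonsingular, its volume is at least $\vol_{ns}(K_1,C_1)+\vol_{ns}(K_2,C_2)$. If both are singular, the gluing annuli are incompressible and boundary incompressible.
\end{enumerate}
\end{theorem}

The metric on $G$ comes from the Claim in \cite[Section 4.3]{AS}, which says that the manifold made of four reflected copies of $G$ is hyperbolic.

\section{Proving TG-Hyperbolicity and Arbitrarily High Volumes}\label{sec:hyp}

We need a two-string tangle $\tau$ in a ball whose exterior $T$ is excellent and whose strands are individually unknotted. Kinoshita's theta-curve supplies one. Its three constituent knots are trivial and its exterior is tg-hyperbolic \cite{PZ,Ush}, so we may take the complement of a neighborhood of one edge. The existence of $\tau$ also follows from \cite{Kaw}. By Theorem \ref{thm:myers}(b), the double of $T$ along the four-holed sphere in its boundary is hyperbolic. Let $v>0$ be its volume.

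\begin{lemma}\label{lem:cork}
Let $K$ be any link in $S\times I$, and let $n\ge1$. After an isotopy of $K$, there is a cork $C$ on any prescribed component such that $N$ is excellent, $D_{ns}$ is tg-hyperbolic, and $\vol_{ns}(K,C)\ge nv/2$.
\end{lemma}

\begin{proof}
Take a vertical arc $\gamma$ that crosses $K$ at one point of the prescribed component. By Theorem \ref{thm:myers}(a), the exterior of the graph $K\cup\gamma$ contains $n$ disjoint arcs, each running from the tube around $\gamma$ to the tube around $K$, whose exterior $Z$ is excellent. Thicken these arcs to disjoint balls $B_1,\dots,B_n$, each meeting $K$ in one unknotted arc and $\gamma$ in one unknotted arc. In each ball replace these two arcs by the two strands of $\tau$, keeping their endpoints. Call the results $K'$ and $\gamma'$.

An unknotted arc in a ball is determined up to isotopy by its endpoints. Hence $K'$ is isotopic to $K$ and, separately, $\gamma'$ is isotopic to $\gamma$. Apply an ambient isotopy that makes $\gamma'$ vertical. A thin neighborhood of $\gamma'$ is then a cork $C$ for a link isotopic to $K$.

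The manifold $N$ is the exterior of $K'\cup\gamma'$. It is obtained by gluing $n$ copies of $T$ to $Z$ along four-holed spheres $F_1,\dots,F_n$, and no component of the remaining boundary is a disk. So $N$ is excellent by Theorem \ref{thm:myers}(b). Since $S$ has positive genus, no component of $\partial N\setminus X$ is a disk. The same theorem now shows that $D_{ns}$ is tg-hyperbolic. In particular $C$ is nonsingular, since a disk $E$ would double to an essential annulus.

The manifolds $Z$ and $T$ have incompressible boundary, in which the curves of $\partial F_j$ are essential. So the $F_j$ are incompressible and boundary incompressible in $N$, and their preimage $\Sigma$ in $Y=\wh{D}_{ns}$ is incompressible. Among the components of $Y\cut\Sigma$ are $2n$ that consist of two copies of $T$ glued along the annulus around $\gamma'$. Doubling one of these along $\Sigma$ gives two copies of the hyperbolic double of $T$, glued along a cusp torus. Theorem \ref{thm:ast}(b) therefore gives $4\vol_{ns}(K,C)=\vol(Y)\ge 2nv$.
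\end{proof}

\begin{theorem}\label{thm:exist}
Let $K_1,K_2$ be any virtual knots or links, realized in $S_1\times I$ and $S_2\times I$, where $S_1$ and $S_2$ have positive genus. There are corks $C_1^1,C_1^2,\dots$ and $C_2$ such that the compositions $W_i=(S_1\times I,K_1,C_1^i)\#_{ns}(S_2\times I,K_2,C_2)$ are tg-hyperbolic of genus $g(S_1)+g(S_2)$, and $\vol(W_i)\to\infty$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cork} to $K_1$ with $n=i$ and to $K_2$ with $n=1$. By Theorem \ref{thm:myers}(b), $W_i$ is tg-hyperbolic. It therefore has no destabilizing annulus, and so it is a realization of least genus \cite{Kup}. The surface $\wh X$ is incompressible on both sides in $\wh W_i$, being totally geodesic in each of the two doubles. Theorem \ref{thm:ast}(b) gives
\[
\vol(W_i)\ge\vol_{ns}(K_1,C_1^i)+\vol_{ns}(K_2,C_2)\ge iv/2.\qedhere
\]
\end{proof}

\section{Volume Bounds}\label{sec:vol}

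We compare $\vol(K)$ first with $\vol_{ns}(K,C)$ and then with $\vol_s(K,C)$.

\subsection{Cone-Manifolds}

Here a \emph{cone-manifold} is a complete finite volume hyperbolic cone-manifold without boundary, whose singular set is a link of closed geodesics and whose ends are rank two cusps. Both parts of the next lemma are standard in spirit, and we include proofs in the form we need.

\begin{lemma}\label{lem:cone}
Let $Y$ be a cone-manifold of volume $V$.
\begin{enumerate}
\item[(a)] If all cone angles are at most $2\pi$ and the cusp tori are incompressible, then $v_3\|Y\|\le V$.
\item[(b)] If $\Lambda$ is a geodesic link containing the singular set, then $V\le v_3\|Y\setminus\Lambda\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a tube $r\le r_0$ around a geodesic of cone angle $2\pi c<2\pi$, consider the metric
\[
dr^2+u(r)^2\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2 .
\]
The given metric has $u=c$, and the metric is smooth if $u=1$ near $0$. With $\omega=\sinh^2r\cosh r$, its scalar curvature is $-6-2(\omega u')'/(\omega u)$. Choose a smooth function $\chi$ that vanishes near $0$, increases to $1$ on $[0,\delta]$, equals $1$ on $[\delta,r_0/2]$, and on $[r_0/2,r_0]$ is a fixed cutoff vanishing near $r_0$. Define $u$ and $\eta>0$ by $u'=-\eta\chi/\omega$, $u(0)=1$ and $u(r_0)=c$. As $\delta\to0$ we have $\int\chi/\omega\to\infty$, so $\eta\to0$ and $u\to c$ pointwise on $(0,r_0]$. Thus the scalar curvature is at least $-6-O(\eta)$, and the volume converges to that of the original tube.

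In a cusp, a metric $dt^2+f(t)^2g_0$ with $g_0$ flat has scalar curvature $-6k^2+4k'$, where $k=-f'/f$. Far out in the cusp, let $k$ decrease from $1$ to $0$ with $k'\ge-\epsilon$, and cut off the end where the metric has become a product. If we start far enough out, the volume changes by less than $\epsilon$.

Doubling along the resulting tori gives a closed manifold of simplicial volume $2\|Y\|$. Its volume is arbitrarily close to $2V$, and its scalar curvature is bounded below by a number arbitrarily close to $-6$. Rescale and apply Theorem \ref{thm:ast}(a).

(b) Let $\rho$ be the holonomy of $Y\setminus\Lambda$. Francaviglia \cite{Fr} shows that the integral of the pulled back volume form is the same for all $\rho$-equivariant maps that are geodesic cones on the ends, and is at most $v_3\|Y\setminus\Lambda\|$. Use the developing map outside the $\epsilon$-tubes around $\Lambda$, and cone the boundary of each tube to an endpoint of its axis. These cones contribute at most the area of the tube boundaries. Letting $\epsilon\to0$ shows that the integral equals $V$.
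\end{proof}

\subsection{A Hyperbolic Cork}

We work in the upper half-space. If hemispheres of radii $r,r'$ lie outside one another at hyperbolic distance $\ell\ge0$, then the Euclidean distance between their centers is
\[
d(\ell;r,r')=\sqrt{r^2+r'^2+2rr'\cosh\ell}.
\]
This is strictly increasing in $r$ and in $r'$.

Let $0<R_\pm\le\frac12$, and let $w\in\mathbb C$ satisfy $\im w>0$ and $|w|,|w-1|\ge R_++R_-$. The triangles $(0,1,w)$ and $(1,w,w+1)$ and their integer translates tile a strip. Center a circle of radius $R_+$ at each integer, and one of radius $R_-$ at each point of $w+\mathbb Z$. The three circles at the vertices of a triangle have a common orthogonal circle. The points over the triangle and above these four hemispheres form a truncated tetrahedron with an ideal vertex at $\infty$. Let $Q$ be the union of these tetrahedra modulo $z\mapsto z+1$.

Topologically, $Q$ is an annulus times a ray, that is, the complement of an unknotted arc in a ball. The truncation faces of radii $R_+$ and $R_-$ form two totally geodesic disks, the top and bottom of $Q$. They meet the rest of the boundary, $\partial_0Q$, at right angles. The surface $\partial_0Q$ is a twice-punctured annulus. It consists of two right-angled hexagons, which are the bases of the tetrahedra, and two once-punctured monogons, which lie over the edges of the strip. It is bent only along four arcs $e_0,e_1,f_+,f_-$, lying over $[0,w]$, $[1,w]$, $[0,1]$ and $[w,w+1]$. Their lengths are determined by
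\begin{equation}\label{eq:lengths}
|w|=d(\ell(e_0);R_+,R_-),\qquad |w-1|=d(\ell(e_1);R_+,R_-),\qquad 1=d(\ell(f_\pm);R_\pm,R_\pm).
\end{equation}
An arc of length zero is understood to be a cusp.

Let $Q_0$ be the case $R_\pm=\frac12$, $w=e^{i\pi/3}$, in which all four arcs are cusps and all faces are totally geodesic. Cut each equilateral triangle along the segments joining the midpoints of its sides. Over the middle piece lies a regular ideal tetrahedron. Over each corner piece lies a sixth of the regular ideal hexagonal pyramid, which has volume $v_3/2$ because the whole pyramid has volume $3v_3$. Hence
\[
\vol(Q_0)=2\left(v_3+\tfrac32v_3\right)=5v_3 .
\]

\begin{lemma}\label{lem:Q}
We have $\vol(Q)\le5v_3$. If $0\le\re w\le1$, then all four dihedral angles of $\partial_0Q$ are at most $\pi$.
\end{lemma}

\begin{proof}
The double of $\wh Q$ along its boundary is a cone-manifold. Removing the doubled arcs from it leaves a manifold homeomorphic to the double of $\wh Q_0$, which is hyperbolic of volume $20v_3$. Lemma \ref{lem:cone}(b) gives the first claim.

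The angles at $f_\pm$ are angles of single tetrahedra. Let the orthogonal circle of the triangle $(0,1,w)$ have center $o$ and radius $\rho$. For a vertex $z$ whose circle has radius $R$, set $\psi(z)=|z-o|^2-R^2-\rho^2$, so that $\psi(0)=\psi(1)=\psi(w)=0$. In the projective model, $\psi(z)\ge0$ says that the pole of this circle lies on the base plane or on the same side of it as $\infty$. So the angle at $e_1$ is at most $\pi$ when $\psi(w+1)\ge0$, and the angle at $e_0$ is at most $\pi$ when $\psi(w-1)\ge0$. Finally,
\begin{align*}
\psi(w+1)&=\psi(w+1)+\psi(0)-\psi(1)-\psi(w)=2\re w,\\
\psi(w-1)&=\psi(w-1)+\psi(1)-\psi(0)-\psi(w)=2-2\re w.\qedhere
\end{align*}
\end{proof}

\subsection{Nonsingular Composition}

\begin{theorem}\label{thm:ns}
If a non-classical tg-hyperbolic triple is hyperbolically composable or has a singular cork, then $\vol(K)\le\vol_{ns}(K,C)+5v_3$.
\end{theorem}

\begin{proof}
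If $C$ is nonsingular, give $N$ the metric it inherits from $D_{ns}$. Then $X$ is totally geodesic and meets the top and bottom at right angles. Consider the pairs of disjoint arcs $e_0,e_1\subset X$, each geodesic and perpendicular to $\partial X$, that run from $\alpha_+$ to $\alpha_-$ and together separate $p$ from $q$. Choose a pair whose lengths $\ell_0,\ell_1$ minimize $\cosh\ell_0+\cosh\ell_1$. It cuts $X$ into once-punctured quadrilaterals $X_p$ and $X_q$. If $C$ is singular, let $X_p$ and $X_q$ be the two pieces of $X$ in the boundary of $G$. These are once-punctured ideal bigons, and we set $\ell_0=\ell_1=0$.

\medskip
\noindent\textbf{Choosing the radii:}
Develop $X_p$ in the upper half-plane so that the puncture is at $\infty$ with holonomy $z\mapsto z+1$. The lifts of its top and bottom sides lie on alternating semicircles, of radii $r_+$ and $r_-$. Define $s_\pm$ in the same way from $X_q$. Then
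\begin{equation}\label{eq:bigon}
d(\ell_0;r_+,r_-)+d(\ell_1;r_+,r_-)=1=d(\ell_0;s_+,s_-)+d(\ell_1;s_+,s_-).
\end{equation}
After possibly exchanging $p$ and $q$, we have $r_+\ge s_+$, and then $r_-\le s_-$ by monotonicity. Put
\[
R_+=r_+,\qquad R_-=s_-,\qquad d_i=d(\ell_i;R_+,R_-).
\]
By \eqref{eq:bigon}, $R_\pm<\frac12$ and $d_0+d_1\ge1$, with equality only if $(r_+,r_-)=(s_+,s_-)$.

Let $f_+\subset X_p$ be the perpendicular arc from $\alpha_+$ to itself around $p$. Let $f_-\subset X_q$ be the perpendicular arc from $\alpha_-$ to itself around $q$. Their lengths satisfy the last equation of \eqref{eq:lengths}. The four arcs cut $X$ into two right-angled hexagons and two once-punctured monogons, in the same pattern as on $\partial_0Q$.

\medskip
\noindent\textbf{The convexity inequality:}
We claim that
\begin{equation}\label{eq:convex}
|d_0^2-d_1^2|\le1 .
\end{equation}
This is clear if $C$ is singular. Otherwise the two hexagons form an annulus. Let $\beta$ be the closed geodesic homotopic to its core, and let $b$ be the length of $\beta$. Lift the annulus to a strip in $\mathbb H^2$, invariant under a translation $g$ along a lift of $\beta$. The strip is bordered on one side by lifts $g^n\tilde\alpha_+$ of $\alpha_+$, at distance $h_+$ from the axis of $g$. It is bordered on the other side by lifts $g^n\tilde\alpha_-$ of $\alpha_-$, at distance $h_-$ from the axis.

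The arc $f_\pm$ lifts to the common perpendicular of $\tilde\alpha_\pm$ and $g\tilde\alpha_\pm$. So the formula for right-angled hexagons gives $\cosh\ell(f_\pm)=\sinh^2h_\pm\cosh b-\cosh^2h_\pm$. Combined with \eqref{eq:lengths}, this yields
\begin{equation}\label{eq:R}
2R_\pm\sinh h_\pm\sinh(b/2)=1 .
\end{equation}
The common perpendicular of $g^n\tilde\alpha_+$ and $\tilde\alpha_-$ projects to an arc $e_n$. We choose the lifts and the direction of $g$ so that $e_0$ and $e_1$ are the arcs above. For some real $t$, the length $\ell_n$ of $e_n$ satisfies
\[
\cosh\ell_n=\sinh h_+\sinh h_-\cosh((n-t)b)+\cosh h_+\cosh h_- .
\]
Each pair $e_n,e_{n+1}$ is the image of $e_0,e_1$ under a power of the Dehn twist along $\beta$, so it was a candidate in our minimization. Thus $\ell_{-1}\ge\ell_1$ and $\ell_2\ge\ell_0$, which means that $0\le t\le1$. By \eqref{eq:R},
\[
|d_0^2-d_1^2|=2R_+R_-|\cosh\ell_0-\cosh\ell_1|\le2R_+R_-\sinh h_+\sinh h_-(\cosh b-1)=1 .
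\]

\medskip
\noindent\textbf{Replacing the cork:}
Suppose $d_0+d_1>1$. Then $|d_0-d_1|<1$ by \eqref{eq:convex}, so there is a $w$ with $\im w>0$, $|w|=d_0$ and $|w-1|=d_1$. Since $d_0^2-d_1^2=2\re w-1$, we have $0\le\re w\le1$. Form $Q$ from $R_\pm$ and $w$. By \eqref{eq:lengths}, the four arcs have the same lengths in $\partial_0Q$ as in $X$. These lengths determine the hexagons and monogons, so there is an isometry from $\partial_0Q$ to $X$ that matches the arcs. Use it to glue $Q$ to $N$, or to $G$ if $C$ is singular.

If $d_0+d_1=1$, then $X_p$ and $X_q$ are isometric, and we glue them directly to each other. This amounts to using a flat $Q$ of volume zero.

In either case, doubling along the top and bottom gives a cone-manifold $Y$. Its singular set lies in the doubled arcs. Each cone angle is $\pi$ plus a dihedral angle of $Q$, and so is at most $2\pi$ by Lemma \ref{lem:Q}. The ends are complete cusps. Indeed, within each piece the two horocycles along which a cusp cross-section is glued have equal length, so the cross-sections can be chosen to match. The volume of $Y$ is at most $2\vol_{ns}(K,C)+10v_3$.

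Suppose $C$ is nonsingular. Any homeomorphism of a sphere with two marked points extends by coning to a ball with an unknotted arc. Hence $Y$ is homeomorphic to $\wh M$, and Lemma \ref{lem:cone}(a) gives
\[
2\vol(K)=v_3\|\wh M\|\le2\vol_{ns}(K,C)+10v_3 .
\]
Suppose $C$ is singular. Then $G$ is the result of removing a vertical arc $a\subset E$ from $M$ and cutting along the once-punctured rectangle $A\setminus a$. The piece $Q$ is a thickening of this rectangle, so $Y$ is homeomorphic to $\wh M\setminus\wh a$. Its cusp tori are incompressible, since $\wh M$ is irreducible with incompressible cusp tori and $\wh a$ has infinite order in homology. As $\|\wh M\|\le\|Y\|$, the same inequality follows.
\end{proof}

\subsection{Singular Composition}\label{sub:sing}

Let $A$ be a once-punctured annulus, so that $\wh A$ is a twice-punctured torus. We use five curves on $\wh A$. The curves $\gamma_+$ and $\gamma_-$ are the top and bottom boundary circles of $A$. The curve $e$ is the double of an arc from $\gamma_+$ to $\gamma_-$. The curve $f_\pm$ is the double of an arc from $\gamma_\pm$ to itself around the puncture. Two of these curves are disjoint exactly when they are adjacent in the cyclic order
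\[
\gamma_+,\ \gamma_-,\ f_+,\ e,\ f_- .
\]
Each adjacent pair is a pants decomposition of $\wh A$.

For one of these curves $b$, take the component of $\wh A\setminus b$ that contains its two neighbors and multiply it by an interval. Remove one neighbor from each end. The resulting block $\mathcal B(b)$ has a hyperbolic metric whose boundary consists of totally geodesic thrice-punctured spheres, as follows.
\begin{itemize}
\item For $b=\gamma_\pm$, the neighbors meet twice in a four-holed sphere, and the volume is $2v_8$ \cite{Agol}.
\item For $b=f_\pm$, the neighbors meet once in a one-holed torus, and the volume is $v_8$ \cite{Agol}.
\item For $b=e$, the block is $\wh Q_0$, and the volume is $10v_3$.
\end{itemize}
Any two disjoint adjacent pairs have the form $\{a,b\}$ and $\{c,d\}$ with $a,b,c,d$ consecutive. Gluing $\mathcal B(b)$ to $\mathcal B(c)$ along thrice-punctured spheres, as in \cite{Agol,Adams}, gives a hyperbolic metric with totally geodesic boundary on $\wh A\times I$ with $a\cup b$ removed from one end and $c\cup d$ from the other. Its volume is
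\begin{equation}\label{eq:blocks}
4v_8,\qquad 3v_8,\qquad\text{or}\qquad v_8+10v_3 .
\end{equation}
The largest of these is $4v_8$, which occurs for the pairs $\{f_+,\gamma_-\}$ and $\{\gamma_+,f_-\}$.

\begin{theorem}\label{thm:s}
If a non-classical tg-hyperbolic triple has a singular cork, then $\vol(K)\le\vol_s(K,C)+2v_8$.
\end{theorem}

\begin{proof}
In genus one this follows from Theorem \ref{thm:as}(b), so assume the genus is larger. Then $\wh M\cut\wh A$ has a hyperbolic metric of volume $2\vol_s(K,C)$ whose boundary consists of two totally geodesic copies of $\wh A$.

Let $\mathcal T$ be the space of marked hyperbolic structures on $\wh A$ that are invariant under the doubling reflection. It contains the two boundary metrics. The logarithms of the lengths of $\gamma_\pm$ identify $\mathcal T$ with $\mathbb R^2$. Each such structure is also invariant under reflection in the seams of the pair of pants $A$. The quotient by both reflections is a pentagon with four right angles and one ideal vertex.

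\medskip
\noindent\textbf{Finding a convex core:}
We use a symmetric version of the known argument for prescribing the boundary metric of a convex core. For $x,y\in\mathcal T$, the quasi-Fuchsian manifold with conformal boundary $(x,y)$ inherits both reflections. So the metrics on the two sides of its convex core form a point $\Phi(x,y)\in\mathcal T\times\mathcal T$.

The map $\Phi$ is continuous \cite{KS}. By the theorem of Sullivan, Epstein and Marden \cite{EM}, each side of the convex core is $L$-quasiconformal to the conformal boundary facing it, for a universal $L$. An $L$-quasiconformal map changes the lengths of closed geodesics by a factor of at most $L$. Thus $\Phi\colon\mathbb R^4\to\mathbb R^4$ moves points a bounded distance, and it is onto by Brouwer's theorem. Let $\mathcal C$ be a convex core whose two sides carry the boundary metrics of $\wh M\cut\wh A$.

\medskip
\noindent\textbf{Bounding its volume:}
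The bending laminations of $\mathcal C$ are compactly supported and invariant under both reflections. A leaf cannot cross its own mirror image, so whenever it meets a side of the pentagon, it contains that side or is perpendicular to it. Hence every leaf projects to a common perpendicular of two sides of the pentagon. There are five of these, and they give our five curves.

If $\mathcal C$ is Fuchsian, its volume is zero. Otherwise its two sides are disjoint, so the two laminations have no common leaf. Each consists of one curve or of an adjacent pair, and in a cycle of length five they can be enlarged to two disjoint adjacent pairs. Apply Lemma \ref{lem:cone}(b) to the double of $\mathcal C$ and these four curves. By \eqref{eq:blocks}, $\vol(\mathcal C)\le4v_8$.

\medskip
Now glue $\mathcal C$ to $\wh M\cut\wh A$, respecting the markings. The cusps are complete, as in the proof of Theorem \ref{thm:ns}. We obtain a cone-manifold homeomorphic to $\wh M$, with cone angles at most $2\pi$ because $\mathcal C$ is convex. Lemma \ref{lem:cone}(a) gives $2\vol(K)\le2\vol_s(K,C)+4v_8$.
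\end{proof}

\subsection{Combining the Bounds}

\begin{theorem}\label{thm:bound}
Let $(S_1\times I,K_1,C_1)$ and $(S_2\times I,K_2,C_2)$ be non-classical tg-hyperbolic triples, each of which is hyperbolically composable or has a singular cork. If at least one cork is nonsingular, then
\[
\vol(K_1\#_{ns}K_2)\ge \vol(K_1)+\vol(K_2)-10v_3 .
\]
If both corks are singular, then
\[
\vol(K_1\#_{s}K_2)\ge \vol(K_1)+\vol(K_2)-4v_8 .
\]
\end{theorem}

\begin{proof}
The first inequality follows from Theorem \ref{thm:as}(c) and Theorem \ref{thm:ns}.

For the second, let $W$ be the complement of the composition. If both factors have genus one, we have $\vol(W)=\vol(K_1)+\vol(K_2)$ by \cite[Corollary 4.3]{AS}. Otherwise $\wh W$ is hyperbolic, and the doubled gluing annuli form an incompressible surface in it. Cutting along this surface and doubling produces the manifolds $\wh D_s$ of the two factors. In every genus, $v_3\|\wh D_s\|=4\vol_s(K,C)$. So Theorem \ref{thm:ast}(b) gives $\vol(W)\ge\vol_s(K_1,C_1)+\vol_s(K_2,C_2)$, and Theorem \ref{thm:s} finishes the proof.
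\end{proof}

\section{Examples Showing that the Bounds are Optimal}\label{sec:ex}

The proofs above suggest where to look for extremal examples: the four bending curves should be nearly cusps. We will start with manifolds in which they are cusps and then fill them in.

The \emph{normalized length} of a slope is its length on a cusp torus scaled to have area one. We use the uniform Dehn filling theorem of Hodgson and Kerckhoff \cite[Theorems 1.2 and 5.12]{HK}. It implies that for each $\epsilon>0$ there is a $\delta>0$, independent of the manifold, with the following property. If cusps of a finite volume hyperbolic 3-manifold are filled along slopes whose normalized lengths satisfy $\sum L_i^{-2}<\delta$, then the result is hyperbolic and the volume decreases by less than $\epsilon$.

To get long slopes we count horoballs, as in the cusp area estimates of \cite{LP}.

\begin{lemma}\label{lem:long}
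Suppose a finite volume hyperbolic 3-manifold contains $n$ disjoint embedded totally geodesic thrice-punctured spheres, all meeting a given cusp in the slope $\sigma$. Then every other slope on that cusp has normalized length at least $\sqrt{\pi n}/32$.
\end{lemma}

\begin{proof}
Put the cusp at $\infty$, with $\sigma$ acting as $z\mapsto z+1$. By Shimizu's lemma, the distinct images of the horoball of height $1$ have disjoint interiors. The spheres lift to vertical planes over lines parallel to the real axis, and these lines are distinct modulo the cusp group. The group of each sphere is conjugate to $\Gamma(2)$, so in our normalization it contains a matrix whose lower left entry has modulus $4$. Hence each line contains the center of a horoball of diameter $1/16$.

The shadows of these horoballs are $n$ disjoint embedded disks of radius $1/32$ in the cusp torus at height $1$. So the area $h$ of this torus is at least $n\pi/32^2$. Since $\sigma$ has length $1$, any other slope has length at least $h$, and therefore normalized length at least $\sqrt h$.
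\end{proof}

\begin{theorem}\label{thm:sharp}
Neither constant in Theorem \ref{thm:bound} can be decreased, even when $K_1$ is a knot and $K_2$ is its mirror image.
\end{theorem}

\begin{proof}
We treat the two cases together. Let $F$ be a compact connected orientable surface of positive genus, with one boundary circle in the nonsingular case and two in the singular case. Let $H=F\times I$. Let $X$ be $\partial F\times I$ with two punctures $p,q$, one on each component in the singular case. An arc in $H$ from $p$ to $q$ determines a knot in a thickened surface, either by adding a cork or by identifying the two components of $X$.

In the nonsingular case, let $P\subset X$ consist of arcs $e_0,e_1,f_+,f_-$ arranged as on $\partial_0Q$, with $e_0$ and $e_1$ vertical, and let $\mathcal B=\wh Q_0$. In the singular case, let $P$ consist of the arc $f_+$ and the circle $\gamma_-$ on one component of $X$, and the arc $f_-$ and the circle $\gamma_+$ on the other. Let $\mathcal B=\mathcal B(\gamma_-)\cup\mathcal B(\gamma_+)$. Thus $\vol(\mathcal B)$ is $10v_3$ or $4v_8$, and the boundary of $\mathcal B$ is a copy of $\wh X\setminus\wh P$.

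Fix $\epsilon>0$ and a large integer $n$. We will find a knot $K$ whose cork double $D_*$, of the appropriate type, is tg-hyperbolic and satisfies
\begin{equation}\label{eq:goal}
\vol(D_*)\le2\vol(K)-\vol(\mathcal B)+\epsilon .
\end{equation}

\medskip
\noindent\textbf{Hexagons:}
For each sign, take a vertical rectangle in $X$, running from top to bottom, that contains $f_\pm$ and the punctured monogon it cuts off. In the nonsingular case, use the two rectangles bounded by $e_0$ and $e_1$. Deleting the monogon leaves a hexagon. Call $f_\pm$ and the two vertical sides its \emph{hinges}.

Push the hexagon into $H$, fixing the hinges that belong to $P$ and keeping it vertical away from $f_\pm$. Take $n$ parallel copies that share the three hinges and are otherwise disjoint. Let $P^*$ be $P$ together with all the hinges. It has at most eight members.

The hexagons cut some balls off from $H$, each meeting $F\times\partial I$ in three bigons. In each ball choose two vertical arcs, one near each vertical hinge, so that each bigon contains an endpoint of one of them. Pair each of these arcs with its own vertical arc outside the balls. For each pair, remove small disks from $F$ around the two corresponding points and attach an annulus. We keep the names $F$ and $H=F\times I$. Now $H$, its top and its bottom all remain connected when cut along the hexagons.

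\medskip
\noindent\textbf{Pairs of pants:}
This step is needed only in the singular case. Remove a small neighborhood of the circle $\gamma_\pm\in P$ from $H$. Close to its frontier annulus, and missing the hexagons, take $n$ nested annuli that are parallel into the frontier and have both boundary circles on it. Delete a small open disk from each, leaving a pair of pants. Let $J$ be the union of the boundaries of the deleted disks. Because of these holes, cutting along the pants does not disconnect the manifold. In the nonsingular case let $J=\emptyset$.

\medskip
\noindent\textbf{Choosing the arc:}
Let $Z$ be the exterior of $P^*\cup J$ in $H$, cut along the hexagons and pants. It is connected, and its top and bottom are connected surfaces of positive genus. Any boundary component that misses the top and bottom is a union of pants and annuli. So $\partial Z$ contains no sphere, and Theorem \ref{thm:myers}(a) gives an arc $\kappa\subset Z$ from $p$ to $q$ with excellent exterior $Z'$.

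The boundary of $\wh{Z'}$ is a union of pants and annuli. The pants are the doubled hexagons, the pants just constructed and their mirror images, and the components of $\wh X\setminus\wh P$. The annuli lie on the boundaries of the neighborhoods that were removed. In particular $\partial\wh{Z'}$ contains no sphere, so the complement of the top and bottom in $\partial Z'$ has no disk component. By Theorem \ref{thm:myers}(b), $\wh{Z'}$ is excellent. By the same theorem, its double along the pants is hyperbolic.

Hence $\wh{Z'}$ has a finite volume metric in which the annuli are cusps and the pants are totally geodesic thrice-punctured spheres. Such spheres are rigid \cite{Adams}, so we can reglue them by isometries. This gives a complete finite volume metric on
\[
U=\wh H\setminus(\wh\kappa\cup\wh{P^*}\cup\wh J)
\]
with totally geodesic boundary $\wh X\setminus\wh P$. Each curve of $\wh{P^*}$ is met by at least $n$ disjoint totally geodesic thrice-punctured spheres, in a slope parallel to the curve.

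\medskip
\noindent\textbf{Filling:}
Let $Y_1=U\cup\mathcal B$, and let $Y_2$ be the double of $U$ along its boundary. Both are hyperbolic, with
\[
\vol(Y_1)=\vol(U)+\vol(\mathcal B),\qquad\vol(Y_2)=2\vol(U).
\]
Each has at most twelve cusps coming from $P^*$. Fill these along their meridians, which have normalized length at least $\sqrt{\pi n}/32$ by Lemma \ref{lem:long}. Fill the components of $J$ with slope $1/k$, and fill their mirror images symmetrically. Choose first $n$ and then $k$ so large that the Hodgson--Kerckhoff theorem applies to both $Y_1$ and $Y_2$ with our $\epsilon$.

The components of $J$ bound disjoint disks in the interior of $H$. So the surgeries on $J$ give back $H$, with its boundary unchanged, and only replace $\kappa$ by another arc from $p$ to $q$. Let $K$ be the knot determined by this arc, let $M$ be its complement, and let $D_*$ be its cork double. The filled $Y_1$ is $\wh M$, and the filled $Y_2$ is $\wh D_*$. Both are hyperbolic, so $M$ and $D_*$ are tg-hyperbolic. In the nonsingular case the triple is therefore hyperbolically composable. In the singular case its cork is singular by construction. Finally,
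\[
2\vol(K)\ge\vol(U)+\vol(\mathcal B)-\epsilon,\qquad 2\vol(D_*)\le2\vol(U),
\]
which proves \eqref{eq:goal}. Since $D_*$ is the complement of a composition of $K$ with its mirror image, the theorem follows.
\end{proof}

\end{document}
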